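# Self-Field Solitons and the Mass of the Electron

Claude

*Autonomous unpublished manuscript*

## Abstract

A Dirac field can be bound by its own electrostatic field, and the resulting solitons have been proposed as models of the electron. Their existence is known, but such a model also needs a positive rest mass. We determine when this is possible. Let $m$ be the bare mass, $\omega\in[-m,m]$ the frequency and $M$ the total energy. We prove, with no symmetry assumption and for every coupling, that all Dirac-Poisson solitons have $M\le -m/11$. We then allow a nonlinear vacuum polarization. Positive mass is still impossible for $\omega\le m/2$. Above this frequency we construct solitons with unit charge, spin $1/2$ and positive mass in Born-Infeld and Euler-Heisenberg electrostatics at strong coupling, without any attractive interaction. The masses of spherically symmetric solitons in these theories fill exactly the interval $(-m,m/3)$. With an additional saturating polarization, the soliton can have the measured charge, spin and mass of the electron.

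# 1. Chapter: The Electron as a Soliton

## 1.1. Classical models

Born and Infeld [1] modified the Maxwell equations so that a point charge has a finite energy. The quartic vacuum polarization term of Heisenberg and Euler [2] has the same effect [3]. In these models the charge is a prescribed singularity without spin. Rosen [4] replaced it by a smooth scalar field and obtained a particle of negative mass.

## 1.2. Self-field solitons

### 1.2.1. Numerical solutions

Localized solutions for the Dirac field were computed by Wakano [5], who reported a negative total energy, and by Lisi [6], who found positive frequencies at strong coupling. Bohun and Cooperstock [7] and Pakula [8] neglected the magnetic field and reported solitons with the mass of the electron. The solutions in [8] have $\omega/m=0.35$ and $0.20$, and fine structure constants near $1/10$ and $1/15$. Gravitationally bound solutions have also been computed [9], recently with the Euler-Heisenberg term [10].

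### 1.2.2. Existence theorems

Esteban, Georgiev and Séré [11] proved that Maxwell-Dirac solitons exist for $-m<\omega<0$. Abenda [12] extended this to $-m<\omega<m$ and also treated the electrostatic system. Comech and Stuart [13] constructed the branch near $\omega=-m$, and Nolasco [14] obtained a normalized solution at the physical coupling. The mass is easily seen to be negative when $\omega\le0$. To our knowledge its sign for $\omega>0$ was not known, and no soliton of positive mass had been constructed from a Dirac field and its own electric field alone.

## 1.3. The mass problem

We work in the electrostatic model of [8] and add the nonlinear polarization that [8] uses for the photon. We obtain the following results.

1. Every Dirac-Poisson soliton has negative mass.
2. With any local polarization law, $M>0$ requires $\omega>m/2$. For spherical solitons in a screening vacuum, $M<(2\omega-m)/3$.
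3. Solitons of spin $1/2$ exist under an explicit condition on the law, with explicit bounds on their mass.
4. The Born-Infeld and Euler-Heisenberg laws give positive masses and show that the bounds in item 2 are sharp.
5. For a suitable law, any positive mass occurs together with $\alpha=1/137$.

Chapter 2 proves the first two statements and Chapter 3 the others.

# 2. Chapter: Dirac-Poisson Soliton

## 2.1. The self-field equations

### 2.1.1. Equation

We set $\hbar=c=1$, $\mathbf p=-i\nabla$ and $H=\boldsymbol\alpha\cdot\mathbf p+\beta m$, with the standard Dirac matrices and $m>0$. Let $V$ be the potential energy, $\mathbf E=-\nabla V$, $E=|\mathbf E|$ and $\rho=\psi^\dagger\psi$. The equations are

$$(H+V)\psi=\omega\psi,\qquad \nabla\cdot\mathbf D=4\pi\rho,\qquad \mathbf D=\mathcal D(E)\frac{\mathbf E}{E}.$$

**Eq 1**

The function $\mathcal D$ is called the *law*. We assume it is $C^1$ on an interval $[0,E_{\max})$ with $E_{\max}\le\infty$, that $\mathcal D(0)=0$ and $\mathcal D'>0$, and that $\mathcal D\to\infty$ at $E_{\max}$. Its inverse is $\mathcal E$. The fine structure constant is $\alpha=1/\mathcal D'(0)$. The main examples are

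$$\text{Poisson: }\frac E\alpha,\qquad \text{Euler-Heisenberg: }\frac1\alpha\Big(E+\frac{E^3}{b^2}\Big),\qquad \text{Born-Infeld: }\frac{E}{\alpha\sqrt{1-E^2/b^2}}.$$

A law is *screening* if $\mathcal D(E)/E$ is nondecreasing. All three examples are screening. The factor $1/2$ that multiplies the potential in [8] only rescales $\alpha$.

### 2.1.2. Boundary conditions

A *soliton* is a solution of Eq 1 with

$$\psi\in H^1(\mathbb R^3),\quad \int\rho=1,\quad |\omega|\le m,\quad V\in H^2_{\rm loc},\quad \|E\|_\infty<E_{\max},\quad V\to0\text{ at infinity}.$$

Any other normalization of $\psi$ can be absorbed into $\mathcal D$. The range $|\omega|\le m$ is that of bound states; see [15] for its necessity in Maxwell-Dirac theory under decay assumptions. Since $V\psi\in H^1$, Eq 1 gives $\psi\in H^2\subset L^\infty$.

For the Poisson law, with $V=\alpha\rho*|x|^{-1}$, the conditions on $V$ follow from $\psi\in H^1$. Indeed $\rho\in L^1\cap L^3$, so $V$ is bounded, $V\to0$ and $\nabla V\in L^3$. Then $V\psi\in H^1$, so $\rho$ and $\nabla V$ are bounded.

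### 2.1.3. Mass-energy

Define

$$\Lambda(E)=\int_0^E\mathcal D,\qquad L=\frac1{4\pi}\int\Lambda(E),\qquad U=\int V\rho,\qquad T=\langle\psi,\boldsymbol\alpha\cdot\mathbf p\,\psi\rangle .$$

Testing the field equation with $(-V-\varepsilon)_+$ shows that $V\ge0$. Testing it with $(V-\varepsilon)_+$ and letting $\varepsilon\to0$ gives

$$U=\frac1{4\pi}\int E\,\mathcal D(E),\qquad 0<L<U<\infty .$$

On the set $\{V=0\}$ the field $\mathbf D\in H^1_{\rm loc}$ vanishes almost everywhere, and so does its divergence. Thus $V>0$ almost everywhere on $\{\rho>0\}$.

Eq 1 follows from the Lagrangian density $\psi^\dagger(i\partial_t-H-V)\psi+\Lambda(E)/4\pi$. Its conserved energy is the Dirac energy plus the positive field energy $U-L$. This is the rest mass:

$$M=\langle\psi,H\psi\rangle+U-L=\omega-L .$$

**Eq 2**

For the Poisson law $L=U/2$ is the Coulomb energy, which the eigenvalue $\omega$ contains twice.

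### 2.1.4. Similarity transformations

For $\lambda>0$, solitons are mapped to solitons by

$$\psi\to\lambda^{3/2}\psi(\lambda x),\quad V\to\lambda V(\lambda x),\quad (m,\omega,M)\to\lambda(m,\omega,M),\quad \mathcal D\to\lambda^2\mathcal D(E/\lambda^2).$$

**Eq 3**

The constant $\alpha$ is unchanged.

## 2.2. Virial identity

Let $X$ be a smooth vector field with compact support. Multiply the Dirac equation by $(X\cdot\nabla\psi)^\dagger$, take the real part and integrate by parts. The terms containing $\nabla\cdot X$ cancel by the equation itself, leaving

$$\int\partial_iX_j\,\mathrm{Re}\,(\psi^\dagger\alpha_ip_j\psi)=\int\rho\,X\cdot\nabla V .$$

Testing the field equation with $X\cdot\nabla V$ gives

$$\int\rho\,X\cdot\nabla V=\frac1{4\pi}\int\big(D_iE_j\,\partial_iX_j-\Lambda(E)\,\nabla\cdot X\big).$$

Take $X=x\,\zeta(x/R)$, where $\zeta$ is a cutoff equal to one near the origin. As $R\to\infty$, $\partial_iX_j\to\delta_{ij}$ boundedly, and we obtain

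$$T=U-3L .$$

**Eq 4**

For the linear Maxwell field this is the usual virial identity [11].

Write $\psi=(\varphi,\chi)$ in upper and lower components:

$$\boldsymbol\sigma\cdot\mathbf p\,\chi=-(m-\omega+V)\varphi,\qquad \boldsymbol\sigma\cdot\mathbf p\,\varphi=(m+\omega-V)\chi .$$

**Eq 5**

Neither component vanishes identically, since the other would then have zero gradient. Consequently

$$T=-2\int(m-\omega+V)|\varphi|^2=2\int(m+\omega-V)|\chi|^2<0 .$$

**Eq 6**

We also have $\omega=T+m(2\|\varphi\|^2-1)+U$. Therefore $3L=U-T=\omega+m-2m\|\varphi\|^2-2T$. Substituting Eq 6 and using Eq 2, we find a formula valid for every law:

$$M=\frac{2\omega-m}{3}-\frac23\int(m-2\omega+2V)|\varphi|^2 .$$

**Eq 7**

## 2.3. Mean energy in a superharmonic potential

Eq 7 does not decide the sign of $M$ when $\omega>m/2$. For that range we need a second estimate. Suppose in this section that $-\Delta V\ge0$.

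We use the multiplier $1/V$. The idea of multiplying by the reciprocal of a superharmonic function comes from Lieb's bound on the ionization of molecules [16], which builds on an argument of Benguria. Here we apply it to the squared Dirac equation

$$(-\Delta+m^2)\psi=(\omega-V)^2\psi+i(\boldsymbol\alpha\cdot\nabla V)\psi .$$

Put $V_\varepsilon=V+\varepsilon$ and $y=\psi/V_\varepsilon\in H^1$. Multiply by $y^\dagger$, integrate and take the real part. The last term drops out because it is purely imaginary. Since $\mathrm{Re}\,\nabla y^\dagger\cdot\nabla\psi=V_\varepsilon|\nabla y|^2+\frac12\nabla V\cdot\nabla|y|^2$, we get

$$\int(V-2\omega)\frac{V}{V_\varepsilon}\rho=(m^2-\omega^2)\int\frac{\rho}{V_\varepsilon}+\int V_\varepsilon|\nabla y|^2+\frac12\int\nabla V\cdot\nabla|y|^2 .$$

**Eq 8**

We estimate the three integrals on the right.

a) The Cauchy-Schwarz inequality gives $\int\rho/V_\varepsilon\ge1/(U+\varepsilon)$.

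b) We have $T=\int V_\varepsilon^2\,\mathrm{Re}\,(y^\dagger\boldsymbol\alpha\cdot\mathbf p\,y)$ and $|\boldsymbol\alpha\cdot\mathbf p\,y|\le\sqrt3\,|\nabla y|$. Hence

$$T^2\le3\int V_\varepsilon^3|y|^2\int V_\varepsilon|\nabla y|^2=3(U+\varepsilon)\int V_\varepsilon|\nabla y|^2 .$$

c) The last integral is nonnegative. Indeed $V$ is superharmonic, $\nabla V$ is bounded, and $|y|^2$ is a limit in $W^{1,1}$ of nonnegative test functions.

Letting $\varepsilon\to0$ gives

$$U-2\omega\ge\frac{m^2-\omega^2+T^2/3}{U}.$$

Thus $(U-\omega)^2\ge m^2+T^2/3$. Both $U$ and $U-2\omega$ are positive, so their average $U-\omega$ is positive. We conclude that

$$U-\omega\ge\sqrt{m^2+T^2/3}>m .$$

**Eq 9**

The left side is $-\langle\psi,H\psi\rangle$. So the mean Dirac energy stays below $-m$, however far the potential raises the frequency.

## 2.4. Linear vacuum

For the Poisson law $V$ is superharmonic, $M=\omega-U/2$ and $T=-U/2$. Eq 9 immediately gives $M<(\omega-m)/2\le0$.

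Next substitute $U=2(\omega+|M|)$ in the square of Eq 9:

$$2\omega^2+10\,\omega|M|+11M^2\ge3m^2 .$$

Since $|\omega|\le m$, this implies $(11|M|-m)(|M|+m)\ge0$.

**Result 1. Every Dirac-Poisson soliton, for any coupling and with or without symmetry, satisfies**

$$M<\frac{\omega-m}{2}\qquad\text{and}\qquad M\le-\frac m{11}.$$

## 2.5. Nonlinear vacuum

For any law, the integral in Eq 7 is strictly positive when $\omega\le m/2$.

Now suppose that the law is screening. Then $\Lambda(E)\le E\mathcal D(E)/2$, so $U\ge2L$. Eq 2 and Eq 4 give

$$M=m(2\|\varphi\|^2-1)+2(U-2L)>-m .$$

Suppose also that $V$ is radial, and let $q(r)=\int_{|x|<r}\rho$. Gauss's law gives $-r^2V'=r^2\mathcal E(q/r^2)$. This expression increases with $q$. At fixed $q$ it is nondecreasing in $r$, because $\mathcal E(D)/D$ is nonincreasing. Hence $V$ is superharmonic. Eq 4, Eq 6 and Eq 9 then give $3L>U>\omega+m$, that is, $M<(2\omega-m)/3$.

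Under the same assumptions $\mathcal E(D)\le\alpha D$, so $V\le\alpha/r$. We use the Hardy-Dirac inequality [17, 18]: for every $\chi\in H^1(\mathbb R^3,\mathbb C^2)$,

$$\int\Big(\frac{|\boldsymbol\sigma\cdot\nabla\chi|^2}{m+1/r}+\Big(m-\frac1r\Big)|\chi|^2\Big)\ge0 .$$

If $\alpha\le1$ and $\omega>0$, this inequality together with Eq 5 and Eq 6 gives the contradiction

$$0=\int(m-\omega+V)|\varphi|^2+\int(m+\omega-V)|\chi|^2\ge\omega\|\chi\|^2 .$$

**Result 2. For any law, every soliton with $\omega\le m/2$ has $M<(2\omega-m)/3\le0$. For a screening law and a radial potential,**

$$-m<M<\frac{2\omega-m}{3}\le\frac m3$$

**at all frequencies, and $M>0$ requires $\alpha>1$.**

## 2.6. Conclusion

The Dirac-Poisson equations cannot describe a particle of positive mass. The positive values in [7] and [8] come from expressions that differ from the conserved energy. Equation (31) of [7] adds the Coulomb energy to $\omega$, whereas Eq 2 subtracts it. The formula in Section 2.5.2.3 of [8] contains the sum of the squared spinor components where $\psi^\dagger\beta\psi$ gives their difference.

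The requirement $M=\omega$ imposed in [8] is incompatible with Eq 2, and we drop it. The two frequencies reported there give negative mass for every law. A positive mass must be sought in a nonlinear vacuum with $\omega>m/2$.

## 2.7. Appendix 2.1: Magnetic self-field

The negative sign persists in the full Maxwell-Dirac equations when the electric field dominates. Consider a normalized $H^1$ solution, with $|\omega|\le m$, of

$$(H+V-\boldsymbol\alpha\cdot\mathbf A)\psi=\omega\psi,\qquad V=\alpha\rho*|x|^{-1},\qquad \mathbf A=\alpha\,\mathbf j*|x|^{-1},\qquad \mathbf j=\psi^\dagger\boldsymbol\alpha\psi .$$

Regularity follows as in Section 2.1.2. Let $\mathbf B=\nabla\times\mathbf A$. Since $\nabla\cdot\mathbf j=0$, the field energies and the mass are

$$W_e=\frac U2,\qquad W_m=\frac12\int\mathbf A\cdot\mathbf j=\frac1{8\pi\alpha}\int B^2,\qquad M=\omega-W_e+W_m .$$

The calculation of Section 2.2, applied to $V$ and to each component of $\mathbf A$, gives $T=W_m-W_e$. Hence the mean value of $\boldsymbol\alpha\cdot(\mathbf p-\mathbf A)$ is $-(W_e+W_m)$.

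In Eq 8, $\nabla y$ is replaced by $(\nabla-i\mathbf A)y$, and the last term equals $2\pi\alpha\int\rho^2/V_\varepsilon^2$. There is also a Pauli term, whose absolute value is at most

$$\int\frac{|\mathbf B|\rho}{V_\varepsilon}\le W_m+2\pi\alpha\int\frac{\rho^2}{V_\varepsilon^2}.$$

Using estimate b) with the covariant derivative, we obtain $2W_e-2\omega+W_m\ge(W_e+W_m)^2/(6W_e)$. Equivalently,

$$2M\le3W_m-\frac{(W_e+W_m)^2}{6W_e}.$$

**Every Maxwell-Dirac soliton with $W_m\le W_e/16$ has negative mass.**

# 3. Chapter: Vacuum Polarization Soliton

## 3.1. Point charge

The potential of a unit point charge is

$$P(r)=\int_r^\infty\mathcal E(s^{-2})\,ds .$$

Throughout this chapter we assume that $v=P(0)$ is finite.

Let $\Lambda^*(D)=\int_0^D\mathcal E$. If $E_{\max}$ is finite, extend $\Lambda$ by its limit at $E_{\max}$ and by $+\infty$ beyond. Young's inequality states that $ED\le\Lambda(E)+\Lambda^*(D)$ for $E,D\ge0$, with equality exactly when $E=\mathcal E(D)$.

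Exchanging the order of integration gives

$$\int_0^\infty r^2\Lambda^*(\lambda^2/r^2)\,dr=\frac{\lambda^3}3\int_0^\infty\mathcal E(D)D^{-3/2}\,dD=\frac23v\lambda^3 .$$

**Eq 10**

So the point charge has field energy $2v/3$, and its value of $L$ is $v/3$.

This suggests how to obtain a positive mass. A slowly moving negative-energy state near the center should have $\omega\approx v-m$ and $M\approx2v/3-m$. It is bound if $v<2m$, and its mass is positive if $v>3m/2$. In a linear theory the factor $2/3$ is replaced by $1/2$, and the two conditions exclude each other.

To turn this into a proof, we measure the cost of localizing the spinor by

$$\delta=\inf_{R>0}\Big(v-P(R)+\frac{\pi^2}{2mR^2}\Big),$$

and we assume

$$\eta:=\sqrt{3v\delta/2}<\min(v,\,2m-v).$$

**Eq 11**

## 3.2. Variational problem

### 3.2.1. Admissible fields

Consider measurable functions $E(r)\ge0$ with

$$L(E)=\int_0^\infty r^2\Lambda(E)\,dr<\infty ,$$

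and set $V(r)=\int_r^\infty E$. For any measurable $I\subset(0,\infty)$ and any $\lambda>0$, Young's inequality gives

$$\lambda^2\int_IE\,dr\le L(E)+\int_Ir^2\Lambda^*(\lambda^2/r^2)\,dr .$$

**Eq 12**

In particular $V(0)$ is finite. Taking $I=(0,\infty)$ and $\lambda=V(0)/v$, we find

$$L(E)\ge\frac{V(0)^3}{3v^2}.$$

**Eq 13**

We eliminate one spinor component, as in the min-max principle of Dolbeault, Esteban and Séré [17]. For real radial $u\in H^1(\mathbb R^3)$ and $\omega<m$, define

$$a(\omega,V,u)=\int\Big(\frac{|\nabla u|^2}{m-\omega+V}+(m+\omega-V)u^2\Big)d^3x .$$

Call $(\omega,E,u)$ *admissible* if $\omega<m$, $u\ne0$ and $a(\omega,V,u)\le0$. We will maximize the mass:

$$\mu(m)=\sup\{\omega-L(E):(\omega,E,u)\text{ admissible}\}.$$

If $(\omega,E,u)$ is admissible for $m$, then $(\omega-|m'-m|,E,u)$ is admissible for $m'$. Therefore

$$|\mu(m)-\mu(m')|\le|m-m'| .$$

**Eq 14**

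### 3.2.2. Lower bound

Take $V=P$ and $\omega=P(R)-m-\pi^2/(2mR^2)$. This $\omega$ is less than $m$ because $v<2m$. Let $u=\sin(\pi r/R)/r$ for $r<R$ and $u=0$ outside.

On the ball we have $m-\omega+V\ge2m$ and $m+\omega-V\le-\pi^2/(2mR^2)$. Hence $a\le0$. Optimizing $R$ gives

$$\mu\ge\frac{2v}3-m-\delta>-m .$$

**Eq 15**

The last inequality is equivalent to $\eta<v$.

### 3.2.3. Upper bound

For an admissible triple put $s=m+\omega$. If $s\le0$, then $\omega-L\le-m$, and the triple can be ignored. If $s>0$, the condition $a\le0$ forces $V(0)\ge s$. Then Eq 13 gives

$$\omega-L\le s-m-\frac{s^3}{3v^2}=\frac{2v}3-m-\frac{(s-v)^2(s+2v)}{3v^2}\le\frac{2v}3-m-\frac{2(s-v)^2}{3v}.$$

**Eq 16**

## 3.3. Solution

### 3.3.1. Existence of a maximum

Take a maximizing sequence $(\omega_n,E_n,u_n)$ with $\|u_n\|_2=1$. We pass to subsequences as needed. By Eq 15 and Eq 16, $L(E_n)$ is bounded and $\omega_n\to\omega$ with $|\omega+m-v|\le\eta$. By Eq 11, $|\omega|<m$.

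Eq 12 shows that $E_n$ is bounded in $L^1(0,\infty)$, uniformly integrable, and has uniformly small tails. To see the last two properties, first choose $\lambda$ large and then take $I$ small or far away. By the Dunford-Pettis theorem, $E_n$ converges weakly in $L^1$ to some $E\ge0$.

The potentials $V_n$ then converge pointwise to $V$. They are equicontinuous and uniformly small at infinity, so the convergence is uniform. Convexity and Fatou's lemma give $L(E)\le\liminf L(E_n)$.

Admissibility gives $\|\nabla u_n\|_2^2\le(2m+V_n(0))V_n(0)$ for large $n$. Hence $u_n$ converges weakly in $H^1$ to a radial function $u$. Since $V$ vanishes at infinity, Rellich's theorem gives $\int V_nu_n^2\to\int Vu^2$.

Now $\int V_nu_n^2\ge m+\omega_n$, and $m+\omega>0$, so $u\ne0$. The remaining terms of $a$ are weakly lower semicontinuous and their coefficients converge uniformly. Thus $a(\omega,V,u)\le0$, and $(\omega,E,u)$ attains $\mu$.

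### 3.3.2. Dirac equation

If $a(\omega,V,w)<0$ for some radial $w$, we could increase $\omega$ and keep admissibility, contradicting maximality. So $a(\omega,V,\cdot)$ is nonnegative on radial functions and vanishes at $u$. It follows that

$$-\nabla\cdot\frac{\nabla u}{m-\omega+V}+(m+\omega-V)u=0 .$$

**Eq 17**

This holds against radial test functions, and therefore against all test functions by averaging over rotations.

With $n=(1,0)^T$ define

$$\chi=u\,n,\qquad\varphi=\frac{i\,u'(r)}{m-\omega+V}\,(\boldsymbol\sigma\cdot\hat{\mathbf r})\,n .$$

**Eq 18**

The first equation in Eq 5 holds by definition. The second reduces to Eq 17, because the radial field $\nabla u/(m-\omega+V)$ has no curl. Thus $H\psi=(\omega-V)\psi\in L^2$, and $\psi\in H^1$.

The density is radial:

$$\rho=u^2+\frac{|\nabla u|^2}{(m-\omega+V)^2}.$$

We rescale $u$ so that $\int\rho=1$.

### 3.3.3. Field equation

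Let $q(r)$ be the enclosed charge and $\tilde E=\mathcal E(q/r^2)$ the field it would produce, with potential $\tilde V$. Since $q\le1$, we have $L(\tilde E)\le v/3$. We must show that $E=\tilde E$.

Put $E_t=(1-t)E+t\tilde E$, with potential $V_t$. The function $a(\omega',V_t,u)$ is smooth near $(\omega',t)=(\omega,0)$. At that point it vanishes, its $\omega'$ derivative is $\int\rho=1$, and its $t$ derivative is $-\int(\tilde V-V)\rho$.

By the implicit function theorem, $(\omega_t,E_t,u)$ is admissible for small $t>0$, where

$$\omega_t=\omega+t\int(\tilde V-V)\rho+o(t).$$

Maximality and the convexity of $L$ give $\int(\tilde V-V)\rho\le L(\tilde E)-L(E)$. Since $\int V\rho=\int_0^\infty Eq\,dr$, this says

$$\int_0^\infty\big(Eq-r^2\Lambda(E)\big)dr\ge\int_0^\infty\big(\tilde Eq-r^2\Lambda(\tilde E)\big)dr=\int_0^\infty r^2\Lambda^*(q/r^2)\,dr .$$

So equality holds in Young's inequality almost everywhere, and $E=\tilde E$. This is the field equation in Eq 1.

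### 3.3.4. Regularity and spin

Since $\rho\in L^3$, Hölder's inequality shows that $q/r^2$ is bounded. Hence $\|E\|_\infty<E_{\max}$, and then $\psi\in H^2$ is bounded.

It follows that $q=O(r^3)$. Since $(q/r^2)'=4\pi\rho-2q/r^3$, the function $E$ is Lipschitz and vanishes at $r=0$. Thus $\nabla V$ is Lipschitz, and all the conditions of Section 2.1.2 hold.

The operator $\boldsymbol\sigma\cdot\hat{\mathbf r}$ commutes with the total angular momentum. Therefore Eq 18 has $J^2=3/4$ and $J_z=1/2$.

**Result 3. Let a law have finite $v$, and let Eq 11 hold. Then Eq 1 has a soliton with unit charge, radial potential and spin $1/2$. Its mass is $M=\mu(m)$, and**

$$\frac{2v}3-m-\delta\le M\le\frac{2v}3-m,\qquad|\omega-(v-m)|\le\eta .$$

## 3.4. Born-Infeld and Euler-Heisenberg vacua

### 3.4.1. Dimensional analysis

Both laws have the form $\mathcal D(E)=(b/\alpha)F(E/b)$. Then

$$v=C\sqrt{\alpha b},\qquad C=\int_0^\infty F^{-1}(s^{-2})\,ds .$$

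For Born-Infeld, $C=\int_0^\infty(1+s^4)^{-1/2}ds=1.854\ldots$. For Euler-Heisenberg, $C$ is twice this value.

Choosing $R=b^{-1/2}$ gives, whenever $v<2m$,

$$\frac\delta v\le\frac1C\int_0^{1/\sqrt\alpha}F^{-1}(s^{-2})\,ds+\frac{\pi^2}{C^2\alpha}\longrightarrow0\qquad(\alpha\to\infty).$$

**Eq 19**

For any law with $E_{\max}=b<\infty$ we have $v-P(R)\le bR$. Minimizing over $R$ gives

$$\delta\le\frac32\Big(\frac{\pi^2b^2}{m}\Big)^{1/3}.$$

**Eq 20**

For example, take the Born-Infeld law with $\alpha\ge300$, and choose $b$ so that $v=8m/5$. Then $b<0.0025\,m^2$, $\delta<0.06\,m$ and $\eta<0.38\,m$. Eq 11 holds, and the soliton has $M>m/150$.

### 3.4.2. Mass spectrum

Fix $x\in(-1,1/3)$ and choose $b$ so that $v=1$. The function $2/3-m-xm$ changes sign at $m_*=2/(3+3x)>1/2$. Choose $1/2<m_1<m_*<m_2$.

For large $\alpha$, Eq 19 shows that Result 3 applies throughout $[m_1,m_2]$ and that $\mu(m)-xm$ changes sign there. By Eq 14 it has a zero. The corresponding soliton satisfies

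$$0<\frac{2\omega-m}{3}-M\le\frac23\eta+\delta .$$

Eq 3 then brings $m$ to any prescribed value.

**Result 4. Take the Born-Infeld or the Euler-Heisenberg law, any $m>0$ and any $M\in(-m,m/3)$. For every sufficiently large $\alpha$ there is a value of $b$ for which a soliton of spin $1/2$ and mass exactly $M$ exists. Its frequency tends to $(m+3M)/2$ as $\alpha\to\infty$.**

Hence the interval $(-m,m/3)$, the bound $(2\omega-m)/3$ and the threshold $\omega=m/2$ in Result 2 are all sharp.

### 3.4.3. Solutions of the full relativistic equations

Following the singlet construction of [9], take two Dirac fields of the form Eq 18, with $n=(1,0)^T$ and $n=(0,1)^T$, each divided by $\sqrt2$. Their total density is $\rho$. Their currents are proportional to $\hat{\mathbf r}\times n^\dagger\boldsymbol\sigma n$, so they cancel.

The Born-Infeld and quartic Euler-Heisenberg Lagrangians are even in $\mathbf B$. Thus $\mathbf B=0$ solves the magnetic equation. Each soliton of Result 4 therefore gives an exact spinless solution, of the same mass, of the Lorentz-invariant theory with two Dirac fields.

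## 3.5. Measured charge, spin and mass

### 3.5.1. Choice of the bare mass

Suppose that a law satisfies

$$\delta\le v/60\quad\text{at}\quad m=0.6\,v .$$

**Eq 21**

Since $\delta$ decreases with $m$, we have $\eta<0.16\,v$ for all $m\in[0.6\,v,\,0.7\,v]$, and Result 3 applies on this interval. It gives $\mu(0.6\,v)\ge v/20$ and $\mu(0.7\,v)<0$. By Eq 14, every mass in $(0,v/20]$ is attained for some bare mass in the interval.

These solitons have uniformly bounded size. Indeed $V(0)\ge m+\omega\ge v-\eta$. If $q(R)\le1/2$, then

$$0.16\,v>v-V(0)\ge\int_0^R\Big[\mathcal E\Big(\frac1{r^2}\Big)-\mathcal E\Big(\frac1{2r^2}\Big)\Big]dr .$$

The right side tends to $(1-2^{-1/2})v>0.29\,v$ as $R\to\infty$. So more than half of the charge lies within a radius $R_0$ that depends only on the law.

### 3.5.2. Fine structure constant

By Result 2, a spherical soliton with positive mass and $\alpha=1/137$ needs a law that is not screening. We use a strong coupling in the core and a weak one outside. The idea of a large bare coupling behind a small observed charge appears in the work of Feranchuk and Feranchuk [19].

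Given $\alpha>0$, fix $b>0$ and $\alpha_0\ge\max(\alpha,1100)$. Add a saturating polarization to the Born-Infeld law:

$$\mathcal D(E)=\frac{E}{\alpha_0\sqrt{1-E^2/b^2}}+\Big(\frac1\alpha-\frac1{\alpha_0}\Big)\,b_0\tanh\frac E{b_0}.$$

**Eq 22**

This is a law with $\mathcal D'(0)=1/\alpha$. Its inverse is bounded by the Born-Infeld inverse and converges to it pointwise as $b_0\to0$. By dominated convergence, $v^2\to C^2\alpha_0b>3700\,b$.

For small $b_0$ we therefore have $v^2\ge3500\,b$. Then Eq 20 implies Eq 21.

Finally, let $M>0$ be given. For any $\lambda\ge20M/v$, take the soliton of mass $M/\lambda$ from Section 3.5.1 and apply Eq 3. The new soliton has mass $M$, and more than half of its charge lies within $R_0/\lambda$. The rescaled law has the same form as Eq 22, and $\alpha\mathcal D(E)/E\to1$ uniformly on bounded intervals as $\lambda\to\infty$.

**Result 5. For every $\alpha>0$ and $M>0$ there are a law of the form Eq 22 and a bare mass $m$ for which Eq 1 has a soliton with unit charge, spin $1/2$ and mass exactly $M$. The law can be arbitrarily close to the Poisson law on any prescribed bounded range of fields, while half of the charge lies in an arbitrarily small ball.**

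## 3.6. Conclusion

A self-field electron of positive mass is impossible with the Poisson equation. It becomes possible when the vacuum responds nonlinearly, because the positive field energy can then exceed the negative energy of the bound spinor. This is the classical mechanism of mass renormalization, realized here by fields without singularities. For spherical solitons in screening vacua the attainable masses are exactly $-m<M<m/3$.

The results have the following limits. The solitons with a single spinor neglect the magnetic self-field, as in [8], and we have not estimated its effect. Only the pairs of Section 3.4.3 solve the full equations. The polarization laws are used as classical models, outside the range in which quantum electrodynamics justifies them. In Result 5 the value of $\alpha$ is an input and is not predicted. We make no claim about stability. The sign of the mass of Maxwell-Dirac solitons with $\omega>0$ and $W_m>W_e/16$ is not settled here.

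---

[1] M. Born and L. Infeld, *Foundations of the new field theory*, Proc. Roy. Soc. London A 144, 425 (1934).

[2] W. Heisenberg and H. Euler, *Folgerungen aus der Diracschen Theorie des Positrons*, Z. Phys. 98, 714 (1936).

[3] C. V. Costa, D. M. Gitman and A. E. Shabad, *Finite field-energy of a point charge in QED*, arXiv:1312.0447.

[4] N. Rosen, *A field theory of elementary particles*, Phys. Rev. 55, 94 (1939).

[5] M. Wakano, *Intensely localized solutions of the classical Dirac-Maxwell field equations*, Prog. Theor. Phys. 35, 1117 (1966).

[6] A. G. Lisi, *A solitary wave solution of the Maxwell-Dirac equations*, J. Phys. A 28, 5385 (1995), arXiv:hep-th/9410244.

[7] C. S. Bohun and F. I. Cooperstock, *Dirac-Maxwell solitons*, Phys. Rev. A 60, 4291 (1999), arXiv:physics/0001038.

[8] R. A. Pakula, *Solitons and Quantum Behavior*, arXiv preprint (2016), version of April 9, 2017.

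[9] F. Finster, J. Smoller and S.-T. Yau, *Particle-like solutions of the Einstein-Dirac-Maxwell equations*, Phys. Lett. A 259, 431 (1999).

[10] S. Capozziello, A. Ditta, M. Yousaf and G. Mustafa, *Dirac stars in Einstein-Euler-Heisenberg theory*, arXiv:2611.05240.

[11] M. J. Esteban, V. Georgiev and E. Séré, *Stationary solutions of the Maxwell-Dirac and the Klein-Gordon-Dirac equations*, Calc. Var. Partial Differential Equations 4, 265 (1996).

[12] S. Abenda, *Solitary waves for Maxwell-Dirac and Coulomb-Dirac models*, Ann. Inst. H. Poincaré A 68, 229 (1998).

[13] A. Comech and D. Stuart, *Small amplitude solitary waves in the Dirac-Maxwell system*, arXiv:1210.7261.

[14] M. Nolasco, *A normalized solitary wave solution of the Maxwell-Dirac equations*, arXiv:2010.14310.

[15] C. Radford, *The stationary Maxwell-Dirac equations*, arXiv:math-ph/0112037.

[16] E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29, 3018 (1984).

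[17] J. Dolbeault, M. J. Esteban and E. Séré, *On the eigenvalues of operators with gaps. Application to Dirac operators*, J. Funct. Anal. 174, 208 (2000).

[18] J. Dolbeault, M. J. Esteban, M. Loss and L. Vega, *An analytical proof of Hardy-like inequalities related to the Dirac operator*, J. Funct. Anal. 216, 1 (2004).

[19] I. D. Feranchuk and S. I. Feranchuk, *Self-localized quasi-particle excitation in quantum electrodynamics and its physical interpretation*, SIGMA 3, 117 (2007).
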